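\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbf s}
\newcommand{\sF}{s^{F}}
\newcommand{\rs}{\widehat r}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\err}{\mathfrak e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Thermal corrections to Fisher's fixed point]{Thermal corrections to Fisher's fixed point for the Continuum Random Field Ising Chain with a field of arbitrary mean}
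\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collin, Giacomin and Hu proved that, for a centered field and large coupling $\G$, the continuum random field Ising chain differs from the configuration predicted by D.~S.~Fisher's renormalization group on a set of density $O(\log\log\G/\G)$. We allow the field to have any mean $\alpha$ and compute this density up to a factor $1+O(1/\G)$, uniformly in $\alpha$. Relative to the density of minority spins it is of order $\min(1,|\alpha|+1/\G)$, so Fisher's description is asymptotically exact if and only if $\alpha\to0$. We also find the scaling limit of the discrepancy set. In each of four regimes, which cover all behaviors of $\alpha$ as $\G\to\infty$, its components converge to an explicit marked Poisson process. Finally, for bounded $\alpha\G$ and on windows of length $o(\G^3)$, the Gibbs measure is close in total variation to Fisher's configuration with walls that fluctuate independently in Bessel potentials.

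\smallskip\noindent\emph{AMS subject classification}: 60K37, 82B44, 60J70, 60G55, 82B28.
\end{abstract}

\maketitle

\section{Introduction}

The Random Field Ising Chain (RFIC) gives to a sequence of spins $s_j=\pm1$ the weight $\exp(J\sum_js_js_{j-1}+\sum_jh_js_j)$, where the fields $h_j$ are IID. When $J$ is large a typical configuration consists of long domains, and one wants to know where the walls between them are. Fisher, Le Doussal and Monthus \cite{FLDM} gave an answer based on the renormalization group of \cite{F}: the walls should sit at the $\G$-extrema of the integrated field, with $\G=2J$. For Brownian motion these points had been studied by Neveu and Pitman \cite{NP}.

Collin, Giacomin and Hu \cite[Theorem 2.2]{CGH} proved this prediction for the continuum version of the chain with a centered field. They showed that the spins differ from Fisher's configuration on a set of density $O(\log\log\G/\G)$, and that this density is at least of order $1/\G$. They later obtained the same upper bound for the discrete chain \cite{CGH2}. Three questions on the continuum model are left open in \cite[\S2.5]{CGH}.
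\begin{itemize}
\item What is the domain-wall structure when the field is not centered?
\item What is the sharp behavior of the discrepancy density?
\item How does thermal noise modify Fisher's configuration? The conjecture there is that walls fluctuate in Bessel potentials and that borderline domains are randomly suppressed.
\end{itemize}

The purpose of this work is to treat these questions, the first two for every value of the mean $\alpha$ of the field. If $\alpha>0$ is fixed, minus spins are exponentially rare, and even the constant configuration has a small discrepancy density. The meaningful comparison is therefore with the density of minus spins, and the estimates have to remain accurate on very rare events.

\section{The model and the main results}

\subsection{The Continuum RFIC}
Let $B$ be a bilateral standard Brownian motion and set
\[
X_t:=B_t+\alpha t,\qquad \ep:=e^{-\G},\qquad\theta:=\alpha\G .
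\]
Changing all signs reduces $\alpha<0$ to $\alpha>0$, so we assume $\alpha\ge0$. A configuration on $[a,b]$ is a right-continuous function $\s$ with values $\pm1$ and finitely many jumps $t_1<\dots<t_n$, its \emph{walls}. Its weight is
\begin{equation}\label{weight}
\ep^n\exp\Big(\int_a^b\s_t\dd X_t\Big)\dd t_1\cdots\mathrm dt_n .
\end{equation}
Let $Z_{a,b}(i,j)$ be the total weight of $\{\s_a=i,\s_b=j\}$, and let $\mu^{ij}_{a,b}$ be the corresponding Gibbs measure. This is the model of \cite{CGH}. As $a\to-\infty$ and $b\to\infty$ these measures converge to a limit $\mu$ that depends only on $X$ (Lemma~\ref{onesided}). We write $\PP$ for the joint law of $X$ and of a configuration $\s$ drawn from $\mu$.

Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend neither on $\G$ nor on $\alpha$. Formulas are extended to $\alpha=0$ by continuity.

\subsection{Fisher's configuration and the discrepancy density}
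A time $t$ is a \emph{$\G$-maximum} if there are $a<t<b$ with $X_t=\max_{[a,b]}X$ and $X_a,X_b<X_t-\G$. The $\G$-minima are the $\G$-maxima of $-X$. Almost surely, $\G$-maxima and $\G$-minima alternate along a doubly infinite discrete sequence. On the \emph{ascending stretch} between a $\G$-minimum and the next $\G$-maximum, $X$ attains its extremes only at the endpoints, rises by more than $\G$, and has no drop of size $\G$ or more. Descending stretches have the symmetric properties. See \cite{NP,Fa} and \cite[App.~B]{CGH}.

Fisher's configuration $\sF$ is the right-continuous function equal to $+1$ on ascending stretches and to $-1$ on descending ones. We set
\[
\Delta:=\{t:\s_t\ne\sF_t\},\qquad D:=\PP(0\in\Delta),\qquad\rho:=\PP(\s_0=-1),\qquad\rho^F:=\PP(\sF_0=-1).
\]
The last two quantities are explicit (see Section~\ref{sec:main}). With $K_\alpha$ the modified Bessel function,
\begin{equation}\label{rho}
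\rho=-\frac12\,\partial_\alpha\frac{\ep K_{\alpha-1}(\ep)}{K_\alpha(\ep)},\qquad
\rho^F=\frac{2\theta-1+e^{-2\theta}}{4\sinh^2\theta}.
\end{equation}

We denote by $\mathrm{BES}_\alpha$ the three-dimensional Bessel process with drift $\alpha$, that is, the diffusion on $[0,\infty)$ with generator $\frac12\partial_y^2+\alpha\coth(\alpha y)\partial_y$. For two independent copies $\cR^1,\cR^2$ started at $0$, let
\begin{equation}\label{A}
A:=\int_0^\infty\big(e^{-2\cR^1_t}+e^{-2\cR^2_t}\big)\dd t,\quad\text{so that}\quad
\E e^{-\lambda A}=\Big(\sum_{n\ge0}\frac{(\lambda/2)^n}{n!\,(1+\alpha)\cdots(n+\alpha)}\Big)^{-2}.
\end{equation}
This variable is the partition function of a single wall. With $A'$ an independent copy, put $W_0:=1/(AA')$, $W_1:=A/A'$, $W_2:=AA'$ and
\[
\cJ_k^\pm(\alpha):=\E\int_0^\infty\frac{e^{\pm\alpha v}}{1+e^vW_k}\dd v ,
\]
where $\cJ^+_k$ is used only for $\alpha<1$. At $\alpha=0$ both equal $\cJ_k:=\E\log(1+1/W_k)$. Finally let
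\[
g:=\frac{\theta^2}{2\G\sinh^2\theta},\qquad
U(\omega):=\frac{\omega\cosh\omega-\sinh\omega}{2\omega\sinh^2\omega},\qquad
V(\omega):=\frac{\sinh\omega\cosh\omega-\omega}{\omega\sinh^2\omega},
\]
and $w_0^\pm:=e^{\pm\theta}U$, $w_1^\pm:=V$, $w_2^\pm:=e^{\mp\theta}U$. One has $\sum_kw_k^\pm(\theta)=1$, $U(0)=1/6$ and $V(0)=2/3$.

\begin{theorem}\label{th:main}
For every $\G>0$, $\alpha\ge0$, $i,j=\pm1$ and almost every $B$,
\begin{equation}\label{lln}
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell\ind_{\s_t\ne\sF_t}\dd t=D\qquad\text{in $\mu^{ij}_{0,\ell}$-probability.}
\end{equation}
Moreover there is $\G_0$ such that, uniformly in $\G\ge\G_0$ and $\alpha\ge0$,
\begin{equation}\label{sharp}
D=\Big(1+O\Big(\frac1\G\Big)\Big)\Big(\rho-\rho^F+2g\sum_{k=0}^2w_k^-(\theta)\cJ_k^-(\alpha)\Big),
\end{equation}
and
\begin{equation}\label{order}
D\asymp\min\Big(1,\alpha+\frac1\G\Big)\,\rho .
\end{equation}
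\end{theorem}

\begin{cor}\label{cor}
For fixed $\alpha$ and $\G\to\infty$,
\[
D=\begin{cases}
\dfrac{\cJ_0+4\cJ_1+\cJ_2}{6\G}+O(\G^{-2})&\text{if }\alpha=0,\\[2mm]
(1+o(1))\,2\alpha^2\big(\cJ_0^+(\alpha)+\cJ_2^-(\alpha)\big)\G e^{-2\alpha\G}&\text{if }0<\alpha<1,\\[1mm]
(1+o(1))\,\G^2e^{-2\G}/2&\text{if }\alpha=1,\\[1mm]
(1+o(1))\,e^{-2\G}/(4(\alpha-1)^2)&\text{if }\alpha>1.
\end{cases}
\]
\end{cor}

\subsection{The domain-wall structure}
Almost surely $\s$ and $\sF$ have no wall in common. So the components of $\Delta$ are bounded intervals, and each endpoint is a wall of exactly one of the two configurations. The \emph{kind} $k(I)$ of a component $I$ is the number of its endpoints that are walls of $\sF$. Kind $0$ is a created domain, kind $1$ a displaced wall, and kind $2$ a suppressed domain.

Let $\G\to\infty$ with $\alpha=\alpha(\G)$. Every such sequence has a subsequence in one of the four regimes below. For each regime we give a length $\Lambda$ and measures $\nu_0,\nu_1,\nu_2$ on $(0,\infty)$. Measures that are not listed vanish, and $c_*$ is fixed by $\sum_k\int y\,\nu_k(\mathrm dy)=1$.
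\begin{itemize}
\item[(a)] $\theta\to\theta_*<\infty$. Here $\Lambda=\G^2$ and
\[
\nu_1(\mathrm dy)=2c_*\cJ_1\Theta_+(y)\dd y,\qquad\nu_k(\mathrm dy)=c_*\cJ_k\cosh(\theta_*)\Theta_-(y)\dd y\quad(k=0,2),
\]
where $\Theta_\pm(y):=\sum_{n\ge1}(\pm1)^{n+1}n^2\pi^2e^{-(\theta_*^2+n^2\pi^2)y/2}$.
\item[(b)] $\theta\to\infty$, $(1-\alpha)\G\to\infty$ and $\alpha\to\alpha_*\in[0,1]$. Here $\Lambda=\G/\alpha$. If $\alpha_*<1$, then $\nu_0=c_*\cJ_0^+(\alpha_*)\delta_1$ and $\nu_2=c_*\cJ_2^-(\alpha_*)\delta_1$. If $\alpha_*=1$, then $\nu_0=\delta_1$.
\item[(c)] $(\alpha-1)\G\to\beta\in\R$. Here $\Lambda=\G$ and $\nu_0(\mathrm dy)=c_*e^{-2\beta y}\ind_{y<1}\dd y$.
\item[(d)] $(\alpha-1)\G\to\infty$. Here $\Lambda=1/(2(\alpha-1))$ and $\nu_0(\mathrm dy)=e^{-y}\dd y$.
\end{itemize}

\begin{theorem}\label{th:poisson}
Let $T:=\Lambda/D$. In each of the four regimes the point process
\[
\sum_{I\text{ component of }\Delta}\delta_{(\inf I/T,\ |I|/\Lambda,\ k(I))}
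\]
converges in law under $\PP$, for the vague topology on $\R\times(0,\infty)\times\{0,1,2\}$, to the Poisson process with intensity $\mathrm dt\,\nu_k(\mathrm dy)$. Moreover the finite-dimensional distributions of $(\Lambda^{-1}|\Delta\cap[0,tT]|)_{t\ge0}$ converge to those of the driftless subordinator with L\'evy measure $\nu_0+\nu_1+\nu_2$.
\end{theorem}

Thus for $\alpha=0$ the discrepancy is carried by intervals of length of order $\G^2$, at mutual distance of order $\G^3$. For fixed $\alpha\in(0,1)$, thermal noise erases a positive fraction of Fisher's minus domains and creates a comparable number of new ones, of the same length $\G/\alpha$. For $\alpha\ge1$ Fisher's minus domains carry a negligible part of the minus spins. The created domains have uniformly distributed length on $(0,\G)$ if $\alpha=1$, and length of order one if $\alpha>1$.

The last result describes typical walls. Let $\tau_0=0$, and let $\tau_m$ be the first time $t>\tau_{m-1}$ at which the oscillation of $X$ on $[\tau_{m-1},t]$ equals $\G$. Each \emph{block} $[\tau_{m-1},\tau_m]$ contains at most one wall of $\sF$ (Lemma~\ref{fisher}). Given $X$, move each such wall $u$, independently, to a point $t$ of its block chosen with density proportional to $e^{-2|X_t-X_u|}$. Call $\widetilde\mu$ the law of the resulting configuration on $[0,\infty)$. The potential $|X_t-X_u|$ on a block is a piece of a bilateral $\mathrm{BES}_\alpha$ (Lemmas~\ref{decomp} and \ref{bes}).

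\begin{theorem}\label{th:tv}
For every $\theta_0$ there is $C(\theta_0)$ such that, for $\G\ge1$, $\theta\le\theta_0$ and $\ell>0$,
\[
\E\,\|\mu-\widetilde\mu\|_{[0,\ell]}\le C(\theta_0)\Big(\frac1\G+\frac\ell{\G^3}\Big),
\]
where $\|\cdot\|_{[0,\ell]}$ is the total variation distance between the restrictions to $[0,\ell]$.
\end{theorem}

The scale $\G^3$ is optimal: $\widetilde\mu$ produces only components of kind $1$, whereas all three kinds appear on that scale by Theorem~\ref{th:poisson}. The two theorems give a precise form to the picture conjectured in \cite[\S2.5]{CGH}, with one addition: domains are created at a rate of the same order as the rate at which they are suppressed.

\subsection{The one sided processes}
As in \cite{CGH}, we describe $\mu$ through two processes that carry the influence of the left and of the right half-line. Let $f(x):=1/(1+e^x)$ and
\begin{equation}\label{delta}
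\delta_{a,b}:=\Big(\ep^2\int_a^be^{2X_t}\dd t\int_a^be^{-2X_t}\dd t\Big)^{-1}\le\frac1{\ep^2(b-a)^2}.
\end{equation}

\begin{lemma}\label{onesided}
The limits
\[
l_t:=\lim_{a\to-\infty}\log\frac{Z_{a,t}(i,+)}{Z_{a,t}(i,-)},\qquad r_t:=\lim_{b\to\infty}\log\frac{Z_{t,b}(+,j)}{Z_{t,b}(-,j)}
\]
exist and do not depend on $i,j$. Moreover:
\begin{enumerate}
\item The Gibbs measures converge to a measure $\mu$ whose restriction to $[a,b]$ is proportional to $\exp((\s_al_a+\s_br_b)/2)$ times \eqref{weight}. Under $\mu$, $\s$ is a Markov chain that leaves the state $i$ at rate $\ep e^{-ir_t}$, and $\mu(\s_t=-i)=f(i(l_t+r_t))$.
\item $\frac{\mathrm d}{\mathrm dt}(r_t+2X_t)=2\ep\sinh r_t$ and $e^{-r_t}\le\ep\int_t^\infty e^{-2(X_{t'}-X_t)}\dd t'$.
\item $|\mu^{ij}_{a,b}(\s_t=1)-\mu(\s_t=1)|\le\delta_{a,t}+\delta_{t,b}$ for $a<t<b$. Under $\mu$, or in any finite volume, changing the conditioning on one of $\s_a,\s_b$ changes the law of the other by at most $\delta_{a,b}$.
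\item $r_0$ has density $e^{\alpha x-\ep\cosh x}/(2K_\alpha(\ep))$. For $\G\ge1$, $\ep\E e^{-r_0}\le C/\G$ and $\ep\E e^{r_0}\le2\alpha+C/\G$.
\end{enumerate}
\end{lemma}

The reflection $(X_t,\s_t)\mapsto(-X_{-t},\s_{-t})$ preserves $\PP$, up to the values at the walls. It reflects $\sF$ and exchanges $l_0$ with $r_0$. For a quantity defined from the right half-line, a prime denotes the same quantity for the reflected system.

\subsection{About related work and open problems}
The processes $l$ and $r$, the variable $\rs$ of Section~\ref{sec:fisher}, the formula for $\sF_0$ in terms of it, and the ergodic argument for \eqref{lln} all come from \cite{CGH}, where $\alpha=0$. That paper bounds $|r_0-\rs|$ by $\log\log\G+O(1)$ with high probability. We determine instead the approximate law of $r_0-\rs$ \emph{given} $\rs$, with moment bounds that are uniform in the conditioning. This uniformity is what makes $\alpha\ne0$ accessible.

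In physics, the nearly degenerate excitations of the centered chain were analyzed in \cite{FLDM} and by Monthus and Le Doussal \cite{MLD}. These works distinguish the displacement of one wall from the appearance or annihilation of a pair of walls, and they predict the length distributions that appear in (a) for $\theta_*=0$. The weights $\cJ_k$ account for the entropy of the walls, which is absent from that two-level description. Localization in a Bessel-type valley goes back to Golosov \cite{Go}. The variable $A$ is known from diffusions in a drifted Brownian potential \cite{AD}, and its discrete analog enters Collin's expansion of the free energy \cite{C}. The exponent $2\alpha$ and the special role of $\alpha=1$ are familiar from the free energy \cite{DH,CGG}. The argument of Section~\ref{sec:poisson} is a Laplace transform version of Stein's method for compound Poisson approximation \cite{BCL}.

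Our proofs use exact Brownian path decompositions, and we make no claim about the discrete chain. We also do not construct a total variation approximation of $\mu$ on windows of length $\G^3$ or more.

\subsection{Organization of the paper}
Section~\ref{sec:fisher} describes $\sF$ near the origin. Sections~\ref{sec:main} and \ref{sec:poisson} prove the theorems from a few technical statements, which are established in Sections~\ref{sec:onesided} and \ref{sec:tech}. Appendix~\ref{app} collects estimates on Bessel processes and Brownian motion.

\section{Fisher's configuration seen from the origin}\label{sec:fisher}

Let $\tau:=\tau_1$, and let $u\in(0,\tau)$ be the almost surely unique time with $|X_u-X_\tau|=\G$. Set
\[
\sigma:=\sign(X_u-X_\tau),\qquad\rs:=X_u+X_\tau\in(-\G,\G),\qquad Y_t:=\sigma(X_u-X_t)\in[0,\G]\quad(0\le t\le\tau).
\]

\begin{lemma}\label{fisher}
Almost surely $\sF_0=\sign(\rs+\rs\,')$. Moreover $\sF=\sF_0$ on $[0,u)$ and $\sF=-\sigma$ on $[u,\tau]$, and the analogous statement holds in every block.
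\end{lemma}

\begin{proof}
Almost surely none of the stopping times $\tau_m$ is a local extremum. The rest of the argument is pathwise, so we may suppose that $0$ is interior to an ascending stretch $[a,b]$. Let $m_+:=\min_{[0,b]}X$ and $m_-:=\max_{[a,0]}X$.

If $X_b-m_+>\G$, then $\tau<b$. Since the stretch contains no drop of size $\G$, we get $\sigma=-1$ and $X_u=m_+$. If $X_b-m_+<\G$, the oscillation reaches $\G$ inside the next stretch, so $\sigma=+1$ and $u=b$. Equality would force $\tau=b$, which is excluded. This gives the description of $\sF$ on $[0,\tau]$, and the same argument applies to every block. In both cases
\[
\rs=\min(2m_++\G,\,2X_b-\G),\quad\text{and likewise}\quad\rs\,'=\min(\G-2m_-,\,-2X_a-\G).
\]
So $(\rs+\rs\,')/2$ is the least of $\G-(m_--m_+)$, $m_+-X_a$, $X_b-m_-$ and $X_b-X_a-\G$. All four numbers are positive.
\end{proof}

Applying this rule block after block from the initial value $j$ defines a configuration $\widehat s^{\,j}$ on $[0,\infty)$ that depends only on $(X_t)_{t\ge0}$. It equals $\sF$ if $\sF_0=j$, and it always equals $\sF$ on $[\tau,\infty)$.

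We use $\sigma$ also for a given value of the sign, and we write $\PP_{\sigma,x}$ for the law of $(X_t)_{t\ge0}$ given this value and $\rs=x$. Throughout, $y:=(\G-\sigma x)/2=\G-Y_0$. For $|x|<\G$ and $\gamma\ge\alpha$ let
\[
q(x):=\frac{\alpha e^{\alpha x}}{2\sinh\theta},\qquad
p^\gamma_\sigma(x):=e^{-\sigma\alpha(\G-y)}\frac{\sinh\gamma y}{\sinh\gamma\G},\qquad
p_\sigma(x):=p_\sigma^\alpha(x)=\frac{e^{2\sigma\alpha y}-1}{e^{2\sigma\theta}-1}.
\]
Then $p_++p_-=1$, and $p_\sigma^\gamma$ increases from $0$ to $1$ as a function of $y$. We extend these functions by zero outside $(-\G,\G)$.

\begin{lemma}\label{decomp}
The pair $(\sigma,\rs)$ has density $q(x)p_\sigma(x)$. Under $\PP_{\sigma,x}$ the following are independent:
\begin{itemize}
\item $(\G-Y_t)_{t\le u}$, a $\mathrm{BES}_\alpha$ started at $y$ and stopped at $\G$;
\item $(Y_{u+t})_{t\le\tau-u}$, a $\mathrm{BES}_\alpha$ started at $0$ and stopped at $\G$;
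\item $(X_{\tau+t}-X_\tau)_{t\ge0}$, a Brownian motion with drift $\alpha$.
\end{itemize}
Moreover $p_\sigma(x)\E_{\sigma,x}e^{-\lambda u}=p^\gamma_\sigma(x)$, where $\gamma=\sqrt{\alpha^2+2\lambda}$.
\end{lemma}

\begin{proof}
Let first $\alpha=0$ and, by symmetry, $\sigma=+1$. We have $\sigma=+1$ and $X_u=m$ exactly when $X$ reaches $m$ before $m-\G$ and the excursion below the maximum at level $m$ has depth at least $\G$. The first event has probability $y/\G$, where $y=\G-m$, and such excursions occur at rate $\mathrm dm/\G$. The compensation formula gives the density $y/(2\G^2)$ for $\rs=2m-\G$, and the independence of the pieces. The conditioned Brownian motion and the initial part of the excursion are three-dimensional Bessel processes \cite[Ch.~VI, \S3 and Ch.~XII, \S4]{RY}.

For $\alpha>0$, the law of the path up to time $\tau$ acquires the density $e^{\alpha X_\tau-\alpha^2\tau/2}$, with $X_\tau=-\sigma y$. This factorizes over the two pieces, and by Lemma~\ref{bes}(1) it turns each of them into a $\mathrm{BES}_\alpha$. With the extra weight $e^{-\lambda u}$ the total mass is
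\[
\frac y{2\G^2}\,e^{-\sigma\alpha y}\,\frac{\G\sinh\gamma y}{y\sinh\gamma\G}\,\frac\theta{\sinh\theta}=q(x)p^\gamma_\sigma(x).\qedhere
\]
\end{proof}

Since $q(x)q(x')=\frac g{2\G}e^{\alpha(x+x')}$, the two lemmas give the second formula in \eqref{rho}:
\begin{equation}\label{rhoF}
\rho^F=\frac g{2\G}\int_0^{2\G}(2\G-v)e^{-\alpha v}\dd v\asymp\frac g{\alpha+1/\G}.
\end{equation}
Our errors will be measured by
\[
\err_\sigma(x):=\frac1\G+\frac{e^{-\alpha y/2}}{1+y}+e^{-2(\G-y)}+\alpha\ind_{\sigma=+1}.
\]
From $p_\sigma\le(2\alpha+1/\G)y$ and $p_+\le e^{-2\alpha(\G-y)}$ we get
\begin{equation}\label{errint}
\alpha\int p_+(x)\dd x\le1,\qquad\sum_\sigma\int p_\sigma(x)\err_\sigma(x)\dd x\le C .
\end{equation}

\section{Proof of Theorems \ref{th:main} and \ref{th:tv}}\label{sec:main}

Define two laws $\widetilde\mu^{\pm}$ for configurations on $[0,\tau]$. Under $\widetilde\mu^{-\sigma}$ the configuration is constantly $-\sigma$. Under $\widetilde\mu^{\sigma}$ it starts from $\sigma$ and has one wall, with density proportional to $e^{-2Y_t}$. Let $z:=r_0-\rs$. The next lemma is proven in Section~\ref{sec:onesided}.

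\begin{lemma}\label{compare}
Let $\alpha\le2$ and $\G\ge1$. Under $\PP_{\sigma,x}$, on an enlarged space, there are a variable $A$ with the law \eqref{A} and a time $\tilde u\le u$ independent of $A$ such that, with $\bar z:=\sigma\log A$ and uniformly in $\sigma,x$:
\begin{enumerate}
\item $\E_{\sigma,x}[e^{n|z|}+e^{n|\bar z|}]\le C_n$ for every $n$.
\item $\E_{\sigma,x}|z-\bar z|\le C\err_\sigma(x)$ and $\E_{\sigma,x}[u-\tilde u]\le\sqrt\G\min(\G,1/\alpha)$.
\item There is a function $\mathsf d$ of $(X_t)_{t\ge0}$ with $\E_{\sigma,x}\mathsf d\le C\err_\sigma(x)$ and $\|\mu(\cdot\,|\,\s_0=j)-\widetilde\mu^j\|_{[0,\tau]}\le\mathsf d$ for $j=\pm1$.
\item The $\widetilde\mu^\sigma$-probability that the wall is farther than $\sqrt\G$ from $u$ has mean at most $C(\err_\sigma(x)+\G^{-1/4})^{1/2}$.
\end{enumerate}
\end{lemma}

For $\alpha<1$ put $\kappa:=1/(1-\alpha)$. By (1) and $e^{-v}/(1+W)\le1/(1+e^vW)\le e^{-v}/W$,
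\begin{equation}\label{Jsize}
\cJ_k^-(\alpha)\asymp1\quad(\alpha\le2),\qquad\cJ_k^+(\alpha)\asymp\kappa\quad(\alpha<1).
\end{equation}
By (1) and \eqref{A}, these functions are continuous in $\alpha$. Set $\mathsf k:=\ind_{\sigma=\sF_0}+\ind_{\sigma'=\sF_0}$ and
\[
D_k^i(\lambda):=\E\big[e^{-\lambda(u+u')};\ \sF_0=i,\ \s_0=-i,\ \mathsf k=k\big].
\]

\begin{proposition}\label{core}
Let $\G\ge1$. For $\alpha\le2$,
\begin{equation}\label{core1}
D_k^-(0)=g\big(w_k^-(\theta)\cJ_k^-(\alpha)+O(1/\G)\big).
\end{equation}
For $\alpha<1$, $i=\pm1$ and $0\le\lambda\min(\G^2,\G/\alpha)\le\lambda_0$, with $\omega:=\G\sqrt{\alpha^2+2\lambda}$,
\begin{equation}\label{core2}
D_k^i(\lambda)=g\big(w_k^i(\omega)\cJ_k^i(\alpha)+O_{\lambda_0}(\kappa\G^{-1/4}+\kappa^2/\G)\big).
\end{equation}
\end{proposition}

\begin{proof}
If $\rs+\rs\,'=iv$ with $v>0$, then $\sF_0=i$ and $\mu(\s_0=-i)=f(v+iz+iz')$. The two halves of $X$ are independent. Hence, with $x':=iv-x$,
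\begin{equation}\label{master}
D_k^i(\lambda)=\frac g{2\G}\sum_{\sigma,\sigma'}\int_0^\infty e^{i\alpha v}\int p_\sigma(x)p_{\sigma'}(x')\,\E_{\sigma,x}\otimes\E_{\sigma',x'}\big[e^{-\lambda(u+u')}f(v+iz+iz')\big]\dd x\dd v,
\end{equation}
where the sum runs over the pairs with exactly $k$ entries equal to $i$. We first replace the expectation by
\begin{equation}\label{factor}
\E_{\sigma,x}[e^{-\lambda u}]\ \E_{\sigma',x'}[e^{-\lambda u'}]\ \E\frac1{1+e^vW_k}.
\end{equation}

For \eqref{core1}, this amounts to replacing $z,z'$ by $\bar z,\bar z'$. Fix $x,z,\bar z$. Since $|f'(v-\xi-z')|\le e^{-|v-\xi|}e^{|z'|}$, Lemma~\ref{compare}(1) gives
\[
\int_0^\infty p_{\sigma'}(x')\,\E_{\sigma',x'}\big|f(v-z-z')-f(v-\bar z-z')\big|\dd v\le C|z-\bar z|.
\]
By Lemma~\ref{compare}(2) and \eqref{errint}, replacing $z$ costs $O(g/\G)$. The same argument with $x'$ fixed then replaces $z'$.

For \eqref{core2} we use $f(v+\xi)\le e^{-v}e^{|\xi|}$ and
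\[
|f(v+\xi)-f(v+\bar\xi)|\le e^{-v}\big(e^{|\xi|}+e^{|\bar\xi|}\big)\min(1,|\xi-\bar\xi|).
\]
Replace $(z,z',u,u')$ by $(\bar z,\bar z',\tilde u,\tilde u')$, factorize by independence, and restore $u,u'$. By the Cauchy--Schwarz inequality and Lemma~\ref{compare}(1)--(2), the expectation differs from \eqref{factor} by at most
\[
C_{\lambda_0}e^{-v}\big(\err_\sigma(x)^{1/2}+\err_{\sigma'}(x')^{1/2}+\G^{-1/4}\big).
\]
By \eqref{errint}, $\frac1{2\G}\int p_\sigma\err_\sigma^{1/2}\le C\G^{-1/2}$. So the cost is $O_{\lambda_0}(g\kappa\G^{-1/4})$.

In both cases the integral over $x$ has become $\int p^\gamma_\sigma(x)p^\gamma_{\sigma'}(iv-x)\dd x$, with $\gamma=\omega/\G$. Setting $v=0$ in it changes it by at most $2v$, because $p^\gamma_{\sigma'}$ has total variation $2$. This costs at most $C\frac g\G\int_0^\infty ve^{-(1-i\alpha)v}\dd v$, which is within the stated errors. Finally
\[
\frac1{2\G}\int p^\gamma_\sigma(x)p^\gamma_{\sigma'}(-x)\dd x=
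\begin{cases}
\displaystyle e^{-\sigma\theta}\int_0^1\frac{\sinh(\omega t)\sinh(\omega(1-t))}{\sinh^2\omega}\dd t=e^{-\sigma\theta}U(\omega)&\text{if }\sigma'=\sigma,\\[3mm]
\displaystyle\int_0^1\frac{\sinh^2(\omega t)}{\sinh^2\omega}\dd t=\frac12V(\omega)&\text{if }\sigma'=-\sigma.
\end{cases}
\]
Summing over the pairs gives $w_k^i(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\G$ and $\alpha$. By Lemma~\ref{onesided}(3) and \eqref{delta}, under $\mu^{ij}_{0,\ell}$ the mean of $|\Delta\cap[0,\ell]|$ differs from $\int_0^\ell\mu(t\in\Delta)\dd t$ by at most $C/\ep$, and its variance is at most $C\ell/\ep$. The ergodic theorem for the increments of $X$ gives \eqref{lln}.

Likewise the mean magnetization per unit length converges to $1-2\rho$. It is the $\alpha$-derivative of the convex function $\ell^{-1}\log Z_{0,\ell}(+,+)$. That function converges almost surely to the smooth function $\alpha+\ep K_{\alpha-1}(\ep)/K_\alpha(\ep)$, see \cite{CGG} and \cite[\S2.4]{CGH}. This proves the first formula in \eqref{rho}. Also, by Jensen's inequality and Lemma~\ref{onesided}(4),
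\begin{equation}\label{rholow}
\rho\ge\big(1+(\E e^{r_0})^2\big)^{-1}\ge c\,\ep^2/(1+\alpha)^2\qquad(\G\ge1).
\end{equation}

Let $D^i:=\sum_kD_k^i(0)$. Then $D=D^++D^-$ and $\rho-\rho^F=D^+-D^-$, so
\[
D=\rho-\rho^F+2D^-,\qquad|D-\rho|\le\rho^F .
\]
If $\alpha\ge2$, then $\cJ_k^-\le1$, $\rho^F\le Cg$, and $g/\rho\le C\alpha^4\G e^{-2(\alpha-1)\G}\le C/\G$ by \eqref{rholow}. Both \eqref{sharp} and \eqref{order} follow.

Let now $\alpha\le2$ and let $\G$ be large. By \eqref{Jsize} and \eqref{core1}, $D\ge D^-\ge cg$, so \eqref{core1} gives \eqref{sharp}. On $\{\rs+\rs\,'<0\}$ we have $\mu(\s_0=-1)\ge f(z+z')$, so $\rho\ge c\rho^F$ by Lemma~\ref{compare}(1). If $\alpha\le1/2$, \eqref{core2} gives $D\le Cg$. Hence $\rho\le\rho^F+D\le C\rho^F$, and \eqref{order} follows from \eqref{rhoF}. If $1/2\le\alpha\le2$, then $D\le\rho+\rho^F\le C\rho$ and $\rho\le D+\rho^F\le D+Cg\le CD$.
\end{proof}

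The first case of Corollary~\ref{cor} is \eqref{sharp} with $\rho=\rho^F=1/2$ and $g=1/(2\G)$. The second follows from \eqref{core2}, because $e^\theta U(\theta)\to1$ and $V(\theta)\to0$ as $\theta\to\infty$. The last two are contained in \eqref{Dbar} below.

\begin{proof}[Proof of Theorem \ref{th:tv}]
We may assume that $\G$ is large in terms of $\theta_0$, on which the constants now depend. Then $q\le C/\G$, so $\E\mathsf d\le C/\G$ by \eqref{errint}. Also $D\le C/\G$.

By Lemma~\ref{fisher}, $\widetilde\mu$ is obtained by starting from $\sF_0$ and using the laws $\widetilde\mu^\pm$ in successive blocks. Couple it with the Markov chain $\mu$ block by block. This gives
\[
\|\mu-\widetilde\mu\|_{[0,\ell]}\le\mu(0\in\Delta)+\sum_{m\ge0}\ind_{\tau_m<\ell}\,\mathsf d_m ,
\]
where $\mathsf d_m$ is $\mathsf d$ computed from the increments of $X$ after $\tau_m$. The variable $\mathsf d_m$ is independent of $\tau_m$. The block lengths are IID and $\PP(\tau\ge\G^2)\ge c$ by scaling, so $\sum_m\PP(\tau_m<\ell)\le C(1+\ell/\G^2)$.
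\end{proof}

\section{Proof of Theorem \ref{th:poisson}}\label{sec:poisson}

Let $I_t$ be the component of $\Delta$ containing $t$, and set
\[
N:=\log(1/D),\qquad M:=(\G+N)^2N^2,\qquad\PP^*:=\PP(\,\cdot\mid0\in\Delta).
\]
The process $(\s_t,\sF_t)_{t\in\R}$ is stationary under $\PP$. We need two facts about it, both proven in Section~\ref{sec:tech}.

\begin{proposition}\label{palm}
In each regime $D\to0$, $\Lambda=o(M)$ and $M=o(T)$. Under $\PP^*$, the pair $(|I_0|/\Lambda,k(I_0))$ converges in law to the probability $y\,\nu_k(\mathrm dy)$, and $|(\Delta\setminus I_0)\cap[-3M,3M]|/\Lambda\to0$ in probability.
\end{proposition}

\begin{lemma}\label{mixing}
Let $F_-$ and $F_+$ be $[0,1]$-valued functions of $(\s_t,\sF_t)_{t\le-M/2}$ and of $(\s_t,\sF_t)_{t\ge M/2}$ respectively. For $\G\ge2$, $|\E[F_-F_+]-\E F_-\E F_+|\le CD^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
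Let $H(x,y,k)\ge0$ be bounded and uniformly continuous, with bounded support in $x$. Constants may now depend on $H$. Put
\[
\xi_t:=\frac1\Lambda H\Big(\frac tT,\frac{|I_t|}\Lambda,k(I_t)\Big)\ind_{t\in\Delta,\,|I_t|<M},\qquad
S:=\int\xi_t\dd t,\qquad S_t:=\int_{|t'-t|>3M}\xi_{t'}\dd t' .
\]
The variable $\xi_t$ depends only on the two configurations in $[t-M,t+M]$, and $T\xi_t\le C\ind_{t\in\Delta}/D$. By Proposition~\ref{palm}, conditionally on $t\in\Delta$ we have $S-S_t-|I_t|\xi_t\to0$ in probability, uniformly in $t$. So for $\lambda\in[0,1]$,
\[
T\,\E\big[\xi_te^{-\lambda S}\big]=T\,\E\big[\xi_te^{-\lambda|I_t|\xi_t}e^{-\lambda S_t}\big]+o(1).
\]
The factor $e^{-\lambda S_t}$ is the product of a function of the configurations to the left of $t-2M$ and a function of those to the right of $t+2M$. By three applications of Lemma~\ref{mixing}, its expectation can be factored out at a cost $O(D)$. Moreover $\E[S-S_t]\le CM/T\to0$. With $\mathcal L(\lambda):=\E e^{-\lambda S}$ and $t=Tx$, Proposition~\ref{palm} then gives
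\[
T\,\E\big[\xi_{Tx}e^{-\lambda S}\big]=\mathcal L(\lambda)\sum_k\int yH(x,y,k)e^{-\lambda yH(x,y,k)}\nu_k(\mathrm dy)+o(1),
\]
and the error is bounded. Integrating over $x$ we obtain $-\mathcal L'(\lambda)=\mathcal L(\lambda)\mathcal E'(\lambda)+o(1)$, where
\[
\mathcal E(\lambda):=\sum_k\iint\big(1-e^{-\lambda yH(x,y,k)}\big)\nu_k(\mathrm dy)\dd x .
\]
Since $\mathcal L(0)=1$, integrating the derivative of $\mathcal Le^{\mathcal E}$ gives $\E e^{-S}\to e^{-\mathcal E(1)}$.

Take $H=G/y$, with $G\ge0$ continuous and compactly supported. Then $S-\sum_IG(\inf I/T,|I|/\Lambda,k(I))\to0$ in $L^1$ by uniform continuity. So the Laplace functionals converge, which is the first claim.

Take next $H=H(x)$. Since $\PP^*(|I_0|\ge M)\to0$, $S-\Lambda^{-1}\int_\Delta H(t/T)\dd t\to0$ in $L^1$. The last integral, with its factor $\Lambda^{-1}$, has mean $\int H$. The convergence therefore extends to step functions $H$ by approximation in $L^1(\mathrm dx)$, which is the second claim.
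\end{proof}

\section{Analysis of the one sided processes}\label{sec:onesided}

\begin{proof}[Proof of Lemma \ref{onesided}]
Fix $b$ and let $h_t(i,j):=e^{iX_t}Z_{t,b}(i,j)e^{-jX_b}$. Decomposing at the first wall,
\begin{equation}\label{linear}
h_t(i,j)=\ind_{i=j}+\ep\int_t^be^{2iX_{t'}}h_{t'}(-i,j)\dd t' .
\end{equation}
This linear system has trace zero, so $\det Z_{t,b}=\det h_t=1$. Keeping only configurations with one wall gives $Z_{t,b}(+,-)Z_{t,b}(-,+)\ge1/\delta_{t,b}$. Hence
\begin{equation}\label{cross}
1\le\frac{Z_{t,b}(+,+)Z_{t,b}(-,-)}{Z_{t,b}(+,-)Z_{t,b}(-,+)}\le1+\delta_{t,b}.
\end{equation}
Let $r_t^{b,j}:=\log(Z_{t,b}(+,j)/Z_{t,b}(-,j))$. Since $Z_{t,b'}=Z_{t,b}Z_{b,b'}$, the intervals $[r_t^{b,-},r_t^{b,+}]$ decrease with $b$. By \eqref{cross} their length is at most $\delta_{t,b}$. So $r_t$ exists and $|r_t^{b,j}-r_t|\le\delta_{t,b}$, and the same holds for $l_t$. This gives the convergence to $\mu$, its marginals, and the first part of (3). The second part of (3) holds because the ratio in \eqref{cross}, with $t=a$, is the odds ratio of the pair $(\s_a,\s_b)$.

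In finite volume, the probability of staying in the state $i$ from $a$ to $t$ is $h_t(i,j)/h_a(i,j)$. By \eqref{linear}, $-\partial_t\log h_t(i,j)=\ep e^{-ir_t^{b,j}}$. This gives the jump rates. Since $r_t^{b,j}+2X_t=\log(h_t(+,j)/h_t(-,j))$, it also gives the differential equation in (2). The function $\exp(-r_t^{b,+}-2X_t)$ vanishes at $t=b$ and has derivative at least $-\ep e^{-2X_t}$, which gives the inequality in (2).

By (2), $t\mapsto r_{-t}$ is a stationary solution, adapted to the reflected field, of the stochastic differential equation with generator $2\partial_x^2+2(\alpha-\ep\sinh x)\partial_x$. Its law is therefore the invariant one stated in (4). The quantity $\ep\E e^{-r_0}=\ep K_{\alpha-1}(\ep)/K_\alpha(\ep)$ decreases in $\alpha$, so it is at most $\ep K_1(\ep)/K_0(\ep)\le C/\G$. The last bound follows from $\ep K_{\alpha+1}(\ep)=\ep K_{\alpha-1}(\ep)+2\alpha K_\alpha(\ep)$.
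\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
All expectations are under $\PP_{\sigma,x}$, and $\err=\err_\sigma(x)$.

\emph{Step 1: a Riccati equation.} For $t\in[0,\tau]$ let
\[
\varphi_t:=e^{-2Y_t},\qquad\psi_t:=e^{-2(\G-Y_t)},\qquad\zeta_t:=\exp(\sigma r_t+\G-2Y_t).
\]
Then $\zeta_0=e^{\sigma z}$ and $\zeta_\tau=\ep e^{\sigma r_\tau}$. By Lemma~\ref{onesided}, the chain $\s$ leaves $\sigma$ at rate $\varphi/\zeta$ and leaves $-\sigma$ at rate $\psi\zeta$, and
\begin{equation}\label{riccati}
\dot\zeta=\psi\zeta^2-\varphi .
\end{equation}
Let $\Phi$, $\Psi$, $\Xi$ be the integrals of $\varphi$, $\psi$, $\psi\zeta$ over $[0,\tau]$, and let $\mathsf d:=\Xi+\zeta_\tau/\Phi$. The derivative of $\zeta_t\exp(-\int_0^t\psi\zeta)$ is $-\varphi_t\exp(-\int_0^t\psi\zeta)$. Together with $\dot\zeta\ge-\varphi$, this gives
\begin{equation}\label{det}
\zeta_t\le\zeta_\tau+\int_t^\tau\varphi,\qquad\Phi e^{-\Xi}\le\zeta_0\le\Phi+\zeta_\tau,\qquad|\log\zeta_0-\log\Phi|\le\mathsf d .
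\end{equation}
We also have
\begin{equation}\label{det2}
\zeta_0\le\Phi+1/\Psi,\qquad1/\zeta_0\le\Psi+1/\Phi .
\end{equation}
Indeed, $\chi_t:=\zeta_t-\int_t^\tau\varphi$ satisfies $\dot\chi=\psi\zeta^2$. If $\chi_0>0$, then $\dot\chi\ge\psi\chi^2$ throughout, so $1/\chi_0\ge\Psi$. The second bound follows because $1/\zeta$ solves \eqref{riccati} with $\varphi$ and $\psi$ exchanged.

\emph{Step 2: moments.} By Lemmas~\ref{decomp} and \ref{bes}(2), $\Phi$, $\Psi$ and $A$ have bounded moments of every order. The variable $\Phi_2:=\int_u^\tau\varphi$ has bounded negative moments, hence so does $A$. By time reversal, $\int_u^\tau\psi$ has the law of $\Phi_2$. So \eqref{det2} proves (1).

The variable $\zeta_\tau$ is independent of the path up to $\tau$, and $\E\zeta_\tau\le C\err$ by Lemma~\ref{onesided}(4). Splitting at $u$, the Markov property and Lemma~\ref{bes}(2) give
\[
\E\int_0^\tau\psi_t\Big(\int_t^\tau\varphi\Big)\dd t\le C\frac{e^{-\alpha y/2}}{1+y}+C\int_0^\G\frac{ve^{-2v}}{1+\G-v}\dd v\le C\err .
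\]
With the first bound in \eqref{det}, this yields $\E\mathsf d\le C\err$.

\emph{Step 3: construction of $A$.} Let $h:=\min(Y_0,\sqrt\G)$, and let $\tilde u$ be the first time at which $Y=h$. The bound on $\E[u-\tilde u]$ is Lemma~\ref{bes}(3). On $[\tilde u,u]$, $\G-Y$ is a $\mathrm{BES}_\alpha$ going from $\G-h$ to $\G$. Put in front of it an independent $\mathrm{BES}_\alpha$ going from $0$ to $\G-h$, and reverse time. By Lemma~\ref{bes}(1), this exhibits $(Y_{u-t})_{t\le u-\tilde u}$ as the beginning of a $\mathrm{BES}_\alpha$ going from $0$ to $\G$.

Continue this process, and also $(Y_{u+t})_{t\le\tau-u}$, independently after they reach $\G$. We obtain independent processes $\cR^1,\cR^2$, independent of $\tilde u$, and we define $A$ by \eqref{A}. The difference $A-\Phi$ involves only the added pieces and $\int_0^{\tilde u}\varphi$. So it is independent of $\Phi_2$. Lemma~\ref{bes}(2), applied at the level $\G-h$ and from the starting point $\G$, gives
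\[
\E\int_0^{\tilde u}\varphi\le e^{-2h},\qquad\E|A-\Phi|\le e^{-2h}+C/\G\le C\err .
\]
Since $|\log A-\log\Phi|\le|A-\Phi|/\Phi_2$, \eqref{det} and Step 2 prove (2).

\emph{Step 4: the spins.} Starting from $-\sigma$, the chain has no wall in $[0,\tau]$ with probability $e^{-\Xi}$. Starting from $\sigma$, it has a single wall, located at $t$, with density
\[
\exp\Big(-\int_0^t\frac\varphi\zeta\Big)\frac{\varphi_t}{\zeta_t}\exp\Big(-\int_t^\tau\psi\zeta\Big)=\frac{\varphi_te^{-\Xi}}{\zeta_0}\ge e^{-\mathsf d}\,\frac{\varphi_t}\Phi ,
\]
by \eqref{riccati} and \eqref{det}. So $\mu(\cdot\,|\,\s_0=j)\ge e^{-\mathsf d}\widetilde\mu^j$ on $[0,\tau]$, which proves (3). Finally, by Step 3 and Lemma~\ref{bes}(3), $\Phi_{\rm far}:=\int_0^\tau\varphi_t\ind_{|t-u|>\sqrt\G}\dd t$ has mean at most $C(\err+\G^{-1/4})$. Then (4) follows from $\Phi_{\rm far}/\Phi\le(\Phi_{\rm far}/\Phi)^{1/2}$ and the Cauchy--Schwarz inequality.
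\end{proof}

\section{Proof of the technical results: Proposition \ref{palm} and Lemma \ref{mixing}}\label{sec:tech}

\subsection{Proposition \ref{palm} in the regimes (a) and (b)}
Here $\kappa=o(\G)$, so the error in \eqref{core2} is $o(\kappa)$ and $D\asymp g\kappa$. For large $\G$ we have $\kappa\le2+2\theta$, as one sees by separating $\alpha\le1/2$ from $\alpha>1/2$. Hence $D\le C(1+\theta)^3e^{-2\theta}/\G$ and $N\le C(\theta+\log\G)\le C\G$. Since $\G^2/(1+\theta)\le\Lambda\le\G^2$, we get $D\to0$, $\Lambda=o(M)$ and $M/T=O((\log\G)^2/\G)$.

\emph{Step 1: the law of $((u+u')/\Lambda,\mathsf k)$.} Apply \eqref{core2} with $\lambda/\Lambda$ in place of $\lambda$. In regime (a), $\omega^2\to\omega_*^2:=\theta_*^2+2\lambda$ and $\cJ_k^\pm(\alpha)\to\cJ_k$. Note that $V=\omega^{-1}(\omega\coth\omega)'$ and $2U=-\omega^{-1}(\omega/\sinh\omega)'$. The partial fraction expansions of $\coth$ and $1/\sinh$ therefore give
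\[
\int_0^\infty ye^{-\lambda y}\Theta_\pm(y)\dd y=\sum_{n\ge1}\frac{(\pm1)^{n+1}4n^2\pi^2}{(\omega_*^2+n^2\pi^2)^2}=\begin{cases}V(\omega_*)&\text{for }+,\\2U(\omega_*)&\text{for }-.\end{cases}
\]
In regime (b), $\omega=\theta+\lambda+o(1)$. So $w_0^+(\omega)=w_2^-(\omega)\to e^{-\lambda}$ and the other weights tend to $0$. If $\alpha_*=1$, the term $\cJ_0^+\asymp\kappa$ dominates. In all cases, dividing by the total at $\lambda=0$ shows that under $\PP^*$ the pair $((u+u')/\Lambda,\mathsf k)$ converges in law to $y\,\nu_k(\mathrm dy)$.

\emph{Step 2: a good event.} Fix $\eta>0$ and consider the following conditions on $(X_t,\s_t)_{t\ge0}$.
\begin{itemize}
\item[(G1)] If $\s_0=-\sigma$, then $\s$ has no wall in $[0,\tau]$. If $\s_0=\sigma$, it has exactly one, and that wall is within $\sqrt\G$ of $u$.
\item[(G2)] $|\Delta\cap[\tau,\tau+3M]|\le\eta\Lambda$.
\end{itemize}
Suppose that $0\in\Delta$ and that (G1) holds. By Lemma~\ref{fisher}, $\Delta\cap[0,\tau]$ is an interval. It ends at the wall $u$ of $\sF$ if $\sigma=\sF_0$, and at the wall of $\s$ otherwise. So if (G1), (G2) and their reflections hold, then
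\[
k(I_0)=\mathsf k,\qquad\big||I_0|-u-u'\big|\le2\sqrt\G=o(\Lambda),\qquad|(\Delta\setminus I_0)\cap[-3M,3M]|\le2\eta\Lambda .
\]
By Step 1, it remains to show that (G1) and (G2) have $\PP^*$-probability tending to one.

Let $\QQ^j$ be the law of $(X_t,\s_t)_{t\ge0}$ obtained by drawing $(\sigma,x)$ with density $p_\sigma(x)/(2\G)$, then $X$ from $\PP_{\sigma,x}$, then $\s$ from $\mu(\cdot\,|\,\s_0=j)$. For an event $E$ of the right half-line, decompose as in \eqref{master} and use $f(v+iz+iz')\le e^{-v+|z|+|z'|}$. Lemma~\ref{compare}(1) and the Cauchy--Schwarz inequality give
\[
\PP(E,\ 0\in\Delta,\ \s_0=j)\le Cg\kappa\,\QQ^j(E)^{1/2}\le CD\,\QQ^j(E)^{1/2}.
\]
So it suffices to work under $\QQ^\pm$. For (G1) the claim then follows from Lemma~\ref{compare}(3)--(4) and \eqref{errint}.

\emph{Step 3: condition (G2).} Consider the following function of $(X_t)_{t\ge0}$:
\[
F_j:=\mu\Big(\big|\{t\in[0,3M]:\s_t\ne\widehat s^{\,j}_t\}\big|>\eta\Lambda\ \Big|\ \s_0=j\Big).
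\]
On (G1) we have $\s_\tau=\sF_\tau=-\sigma$. By the Markov property of $\mu$ and Lemma~\ref{decomp}, the $\QQ^\pm$-probability that (G1) holds and (G2) fails is at most
\begin{equation}\label{G2}
\E F_++\QQ^\pm(\sigma=+1)\,\E F_- .
\end{equation}
By stationarity and Markov's inequality,
\[
\E\big[F_j\,\PP(\sF_0=j\mid\rs)\big]=\E[F_j;\ \sF_0=j]\le D+\PP\big(|\Delta\cap[0,3M]|>\eta\Lambda\big)\le D+\frac{3M}{\eta T}\to0 .
\]
So $\E F_j\to0$ as soon as $1/\PP(\sF_0=j\mid\rs)$ is tight. This holds for $j=+1$. Indeed $q$ is nondecreasing, so $\PP(\sF_0=+1\mid\rs)\ge(\G+\rs)/(2\G)$, and the latter variable dominates a uniform one. In regime (a) it also holds for $j=-1$, because $q$ is comparable to the uniform density. In regime (b) we use instead $\QQ^\pm(\sigma=+1)\le1/(2\theta)\to0$, from \eqref{errint}. In both regimes \eqref{G2} tends to zero.\qed

\subsection{Proposition \ref{palm} in the regimes (c) and (d)}
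Let
\[
\bar\rho:=\ep^2\int_0^\G Le^{-2(\alpha-1)L}\dd L .
\]
We show that $D$ is asymptotically at most $\bar\rho$, and that isolated created domains already account for this amount. Constants may depend on $\beta$.

\emph{Step 1: upper bound.} In regime (d), Lemma~\ref{onesided}(2) gives $\rho\le(\E e^{-r_0})^2\le\ep^2/(4(\alpha-1)^2)\sim\bar\rho$. In regime (c), \eqref{rho} reads
\[
\rho=\frac\ep{4K_\alpha(\ep)}\int_\R(\E r_0-x)\,e^{(\alpha-1)x-\ep\cosh x}\dd x .
\]
Here $K_\alpha(\ep)\sim e^{\alpha\G}$ and $\E r_0=\G+O(1)$. The substitution $x=\G(1-2y)$ and dominated convergence give $\rho\sim\ep^2\G^2\int_0^1ye^{-2\beta y}\dd y\sim\bar\rho$. In both regimes $\rho^F\sim2\theta e^{-2\theta}=o(\bar\rho)$, so
\begin{equation}\label{upper}
D\le(1+o(1))\bar\rho\le C\ep^2\Lambda^2 .
\end{equation}
By \eqref{order} and \eqref{rholow}, $N\le C(\G+\log(1+\alpha))$, hence $M\le C\alpha\G^4$. Since $\Lambda\le C\G/\alpha$, we get $D\to0$, $\Lambda=o(M)$ and $M/T\le C\G^5\ep^2\to0$.

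\emph{Step 2: lower bound.} Let $\mathcal W:=[-3M,3M]$, $\eta\in(0,1/6)$, and $a<0<b$ with $L:=b-a\le(1-3\eta)\G$. By \eqref{weight}, the configuration on $\mathcal W$ that equals $-1$ exactly on $[a,b)$ has $\mu$-density $\ep^2e^{-2(X_b-X_a)}\mu(\s\equiv1\text{ on }\mathcal W)$ with respect to $\mathrm da\,\mathrm db$. By the Cameron--Martin formula, its $\PP$-density on the event $\{\sF\equiv1\text{ on }\mathcal W\}$ is
\begin{equation}\label{tilt}
\ep^2e^{-2(\alpha-1)L}\ \widetilde\PP(\s\equiv\sF\equiv1\text{ on }\mathcal W),
\end{equation}
where under $\widetilde\PP$ the drift of $X$ is $\alpha-2$ on $[a,b]$ and $\alpha$ elsewhere. We claim that the last probability tends to one, uniformly in $a,b$.

Apply Lemma~\ref{drop} with drift $\eta\alpha$ and $h=\sqrt\G$. With $\widetilde\PP$-probability tending to one, every interval $[t,t+v]$ that meets $\mathcal W$ satisfies
\begin{equation}\label{incr}
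X_{t+v}-X_t\ge(1-\eta)\alpha v-2\min(L,v)-\sqrt\G .
\end{equation}
For large $\G$ we have $(1-\eta)\alpha\ge1-2\eta$, so the right-hand side is at least
\begin{equation}\label{incr2}
-(1-\eta)\G-\sqrt\G+(1-2\eta)(v-L)_+>-\G .
\end{equation}
Hence no descending stretch meets $\mathcal W$. By Lemma~\ref{onesided}(1)--(2) and its reflection,
\[
\mu(\s\not\equiv1\text{ on }\mathcal W)\le e^{-l_{-3M}-r_{-3M}}+\ep\int_{\mathcal W}e^{-r_t}\dd t\le\ep^2\iint e^{-2(X_{t+v}-X_t)}\dd t\dd v,
\]
where the last integral is over the intervals that meet $\mathcal W$. For given $v$, the variable $t$ ranges over a set of length $6M+v$. If $\alpha\le3$, \eqref{incr2} bounds the right-hand side by $C\G^5e^{-2\eta\G+2\sqrt\G}$. If $\alpha\ge3$, the right-hand side of \eqref{incr} is at least $\alpha v/6-\sqrt\G$, which gives the bound $C\G^4e^{-2\G+2\sqrt\G}$. The claim follows.

Integrate \eqref{tilt} over $a\in(-L,0)$. Uniformly in $L\le(1-3\eta)\G$ we obtain
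\[
\PP\big(0\in\Delta,\ \Delta\cap\mathcal W=I_0,\ k(I_0)=0,\ |I_0|\in\mathrm dL\big)\ge(1-o(1))\,\ep^2Le^{-2(\alpha-1)L}\dd L .
\]
As $\G\to\infty$ and then $\eta\to0$, the total mass of the right-hand side divided by $\bar\rho$ tends to one. Comparing with \eqref{upper}, we conclude that
\begin{equation}\label{Dbar}
D\sim\bar\rho .
\end{equation}
We also conclude that $\Delta\cap\mathcal W=I_0$ and $k(I_0)=0$ with $\PP^*$-probability tending to one, and that $|I_0|/\Lambda$ has the limit law $y\,\nu_0(\mathrm dy)$.\qed

\subsection{Proof of Lemma \ref{mixing}}
Let $\bar X_n:=\int_n^{n+1}X_t\dd t$, and let $\mathcal O$ be the oscillation of $\bar X_n$ over the integers $0\le n\le M/2-1$. If $\mathcal O\ge\G+N$, then $\tau\le M/2$, and Jensen's inequality in \eqref{delta} gives $\delta_{0,M/2}\le e^{2\G-2\mathcal O}\le D^2$. With $m:=\lceil(\G+N)^2\rceil$, the variables $\bar X_{(2n+1)m}-\bar X_{2nm}$ are independent Gaussians with nonnegative mean and variance at least $m-1$. Each exceeds $\G+N$ with probability at least $c$. Therefore
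\[
\PP(\mathcal O<\G+N)\le Ce^{-cN^2}\le CD^2,
\]
and the same holds for the reflected quantity $\mathcal O'$.

Let $\bar F_+$ be $\mu(F_+\mid\s_0=+1)$, computed with $\widehat s^{\,+}$ in place of $\sF$. It depends only on $(X_t)_{t\ge0}$. Define $\bar F_-$ symmetrically, so that $\bar F_-$ and $\bar F_+$ are independent. If $\mathcal O,\mathcal O'\ge\G+N$, then Lemma~\ref{fisher}, Lemma~\ref{onesided}(3) and the Markov property give $|\mu(F_\pm\mid\s_0=j)-\bar F_\pm|\le D^2$ for both values of $j$. Under $\mu$, the two halves of $\s$ are independent given $\s_0$. Hence $\E[F_-F_+]=\E\bar F_-\,\E\bar F_++O(D^2)$ and $\E F_\pm=\E\bar F_\pm+O(D^2)$.\qed

\appendix

\section{Some results about Bessel processes and Brownian motion}\label{app}

Under $\E_y$, let $\cR$ be a $\mathrm{BES}_\alpha$ started at $y$, and let $H_b$ be its hitting time of a level $b\ge y$.

\begin{lemma}\label{bes}
\begin{enumerate}
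\item The law of $\cR$ up to $H_b$ is that of $\mathrm{BES}_0$ weighted by $e^{-\alpha^2H_b/2}$ and normalized. The normalizing constant is $b\sinh(\alpha y)/(y\sinh(\alpha b))$. If $y=0$, then $(b-\cR_{H_b-t})_{t\le H_b}$ has the law of $(\cR_t)_{t\le H_b}$.
\item For $\alpha\le2$ and $F\ge0$,
\begin{gather*}
\E_y\int_0^\infty e^{-2\cR_t}\dd t\le\frac{Ce^{-\alpha y/2}}{1+y},\\
\E_y\int_0^{H_b}e^{-2(b-\cR_t)}F(\cR_t)\dd t\le\int_0^b2ve^{-2v}F(b-v)\dd v .
\end{gather*}
With $F=1$, both time integrals have moments of every order bounded uniformly in $y,b,\alpha$. For $y=0$, $\int_0^{H_1}e^{-2\cR_t}\dd t$ has bounded negative moments of every order.
\item $\E_{b-h}H_b\le h\min(b,1/\alpha)$, and $\E_0\int_t^\infty e^{-2\cR_{t'}}\dd t'\le Ct^{-1/2}$.
\item The Laplace transform of $A$ is the one given in \eqref{A}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first statement is the Doob transform by $\sinh(\alpha y)/y$, an eigenfunction of the generator of $\mathrm{BES}_0$ with eigenvalue $\alpha^2/2$. The reversal property is due to Williams for $\alpha=0$ \cite[Ch.~VII, \S4]{RY}. It persists for $\alpha>0$ because the weight depends only on the duration.

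(2) The Green function of $\cR$ killed at $b$ is
\[
\frac{\sinh\alpha v}{\sinh\alpha y}\cdot\frac{2\sinh(\alpha(y\wedge v))\sinh(\alpha(b-y\vee v))}{\alpha\sinh\alpha b}\le2\min(v,b-v)\min\Big(1,\frac vye^{-\alpha(y-v)}\Big).
\]
Here we used $e^{-t}\sinh t\le t$, and $\sinh t/\sinh t'\le\min(t/t',e^{t-t'})$ for $t\le t'$. The last minimum in the display is at most $\frac{1+v}{1+y}e^{-\alpha(y-v)/2}$. Both inequalities follow, the first after letting $b\to\infty$. The means are bounded uniformly in the starting point, so Kac's moment formula bounds all moments. Finally $\int_0^{H_1}e^{-2\cR_t}\dd t\ge e^{-2}H_1$, and by (1), $\E_0e^{-\lambda H_1}\le Ce^{-\sqrt\lambda}$.

(3) On $(0,b]$ the drift is at least $\max(\alpha,1/b)$, and optional stopping gives the first bound. By comparison of drifts, $\cR$ dominates the norm of a three-dimensional Brownian motion. So $\E_0e^{-2\cR_t}\le Ct^{-3/2}$.

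(4) With $k=\sqrt{2\lambda}$, the bounded function
\[
F(y):=\frac\alpha{\sinh\alpha y}\big(I_\alpha(k)K_\alpha(ke^{-y})-K_\alpha(k)I_\alpha(ke^{-y})\big)
\]
solves $\frac12F''+\alpha\coth(\alpha y)F'=\lambda e^{-2y}F$. Moreover $F(0+)=1$, and $F(\infty)$ is the series in \eqref{A}. The bounded martingale $F(\cR_t)\exp(-\lambda\int_0^te^{-2\cR})$ then gives $\E_0\exp(-\lambda\int_0^\infty e^{-2\cR})=1/F(\infty)$.
\end{proof}

\begin{lemma}\label{drop}
For $d,h,M>0$, the probability that $t\mapsto B_t+dt$ drops by $h$ or more over some interval that meets $[-3M,3M]$ is at most $C(1+d^2M)e^{-dh}$.
\end{lemma}

\begin{proof}
By scaling take $d=1$, and let $\xi_t:=B_t+t$. A drop over an interval that meets $[n,n+1]$ is at most the sum of $\sup_{t\le n}(\xi_t-\xi_n)$, $\sup_{t\ge n+1}(\xi_{n+1}-\xi_t)$ and the oscillation of $\xi$ on $[n,n+1]$. These three variables are independent. The first two are exponential with parameter $2$, and the third has Gaussian tails. So the exponential of their sum is integrable, and Markov's inequality with a union bound over $n$ completes the proof.
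\end{proof}

\end{document}
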